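\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}{\bm{r}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bu}{\bm{u}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}

\title{Discrete PMQ surfaces without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envelopes of the lattice Lie quadrics of a discrete asymptotic net. Under a homogeneity assumption, McCarthy and Schief showed that a net with an envelope is projective minimal or a Q surface. We prove that this dichotomy is false without the assumption, and we determine what replaces it. Every envelope singles out a graph of defects in the net, and we list all possible vertices of this graph. If the net is of generic type and the envelope is non-degenerate then the graph is a union of disjoint parallel staircases, and minimality fails exactly at its vertices. Conversely, every union of parallel staircases occurs. We also show that the graph is empty if and only if the net and its envelope envelop each other. It follows that a non-degenerate envelope without defects is itself projective minimal. This yields a two-parameter Demoulin transformation of discrete projective minimal surfaces, together with a permutability theorem.
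\end{abstract}

\section{Introduction}

The Lie quadrics of a hyperbolic surface in $\mathbb{P}^3$ envelop, in general, four further surfaces, called its Demoulin transforms. Two classical theorems govern these envelopes \cite{Bol,Mayer,Sasaki}. The first states that the asymptotic lines of a surface correspond to those of an envelope precisely when the surface is projective minimal or a Q surface. The second states that the Demoulin transforms of a projective minimal surface are again projective minimal.

In discrete differential geometry, asymptotic parametrisations are modelled by lattices with planar stars \cite{BS}. Huhnen-Venedey and R\"orig \cite{HR} showed that quadrics may be fitted into the quadrilaterals of such a lattice so that neighbours touch along their common edge. McCarthy and Schief \cite{MS17,MS18} took these as discrete Lie quadrics, defined their discrete envelopes, and called a net which possesses an envelope a discrete PMQ surface. Their main result \cite[Theorem 7.1, Corollary 7.5]{MS18} is a discrete version of the first classical theorem: a discrete PMQ surface is projective minimal or a Q surface. An algebraic treatment of these surfaces and their envelopes, including a linear system with a spectral parameter, is due to Schief and Szereszewski \cite{SS}.

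The classification in \cite{MS18} rests on a homogeneity assumption, by which all edges of the envelope in a given lattice direction behave alike. It is imposed in order to exclude ``hybrids''. This leaves open whether the assumption is needed and, if it is, what the hybrids look like.

Here, we answer both questions. With any envelope we associate a subgraph $\Gamma$ of the net, its defect graph. In Section 3, we determine all possible vertices of $\Gamma$ and their bearing on minimality, for all nets and all envelopes (Theorem \ref{local}). In Section 4, we consider nets of generic type, that is, nets on which the discriminants of \cite{MS18} do not vanish. If the envelope is non-degenerate in the same sense as the net then $\Gamma$ is a union of disjoint parallel staircases, and the net is minimal exactly off $\Gamma$ (Theorem \ref{stairs}). In Section 5, we show that this description is sharp, since every union of parallel staircases occurs (Theorem \ref{exist}). In particular, there are discrete PMQ surfaces which are neither projective minimal nor Q surfaces, whichever lattice Lie quadrics are chosen.

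In Section 6, we strengthen the conclusion of the classification. An envelope has no defects if and only if the relation between it and the net is symmetric (Theorem \ref{reciprocal}). This gives a discrete version of the second classical theorem, and a characterisation of minimality which needs no homogeneity (Theorem \ref{char}). Particular pairs of mutually enveloping nets, generated by iterated Demoulin transformations of smooth surfaces, were found in \cite{MS17}.

Two cases are settled only locally. If the envelope has three consecutive collinear vertices, or if a discriminant vanishes on some edges but not on others, then Theorem \ref{local} applies, but we do not determine which graphs $\Gamma$ occur globally.

\section{Lattice Lie quadrics}

\subsection{Nets and envelopes}

A \emph{discrete asymptotic net} is a map from $\Z^2$ to the real projective space $\mathbb{P}^3$ with planar stars and skew quadrilaterals. Edges are regarded as complete lines. The net is \emph{non-degenerate} if no three consecutive vertices of a coordinate polygon are collinear. Throughout, $\Sigma$ denotes a non-degenerate net.

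A \emph{set of lattice Lie quadrics} consists of one non-singular quadric through the edges of each quadrilateral, such that neighbouring quadrics touch along their common edge. Such a set is uniquely determined by any one of its members \cite{HR}, \cite[Theorem 3.8]{MS18}. Unless stated otherwise, a set $\{Q\}$ is fixed. Besides their common edge, neighbouring quadrics have two \emph{shared generators}, which may be complex. We call the edge \emph{parabolic} if these coincide. This is the vanishing of the discriminant $D^1$ or $D^2$ of \cite{MS18}.

\begin{definition}
Points $\bo\in Q$ and $\bo'\in Q'$ of neighbouring quadrics satisfy the \emph{tangency condition} if each lies in the tangent plane at the other. An \emph{envelope} of $\Sigma$ is a discrete asymptotic net $\Omega$, dual to $\Sigma$, with one vertex $\bo$ on each quadric $Q$, such that neighbouring vertices satisfy the tangency condition and no $\bo$ lies on an edge of its quadrilateral. A net with an envelope is a \emph{PMQ surface}. It is a \emph{Q surface} if it has an envelope all of whose edges are shared generators.
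\end{definition}

The requirement that $\bo$ avoids the edges excludes $\Sigma$ itself, which satisfies the tangency condition trivially. We do not require an envelope to be non-degenerate.

\subsection{A normal form}

Let $e_1,\dots,e_4$ be the edges at a vertex $\br$ in cyclic order, and let $Q_i$ be the quadric containing $e_{i-1}$ and $e_i$. Subscripts are taken modulo $4$ and do not denote shifts. We choose affine coordinates $(\bX,z)\in\R^2\times\R$ in which the plane of the star is at infinity and $\br$ is the point at infinity of the vertical $z$-axis. Then $e_i$ is the line at infinity of the vertical planes $\ell_i=\mathrm{const}$, where $\ell_i(\bX)=[\bv_i,\bX]$, the bracket is the determinant, and the vectors $\bv_i$ are pairwise independent. Set
\[
\epsilon_i=(-1)^{i+1},\quad d_i=\epsilon_i[\bv_{i-1},\bv_i],\quad b_i=\epsilon_i[\bv_{i-1},\bv_{i+1}],\quad c_i=\frac{b_i}{d_id_{i+1}}.
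\]
These numbers are non-zero, and
\begin{equation}\label{ident}
b_{i+2}=-b_i,\qquad d_1d_3-d_2d_4=-b_1b_2\neq0,\qquad
\frac{\ell_{i+1}}{d_{i+1}}-\frac{\ell_{i-1}}{d_i}=c_i\ell_i .
\end{equation}
The second relation is Pl\"ucker's identity. The third is checked on $\bv_{i-1}$ and $\bv_i$.

\begin{lemma}\label{normal}
The coordinates may be chosen so that $Q_i$ is the graph of
\[
F_i=\frac{\ell_{i-1}\ell_i}{d_i}+k_i
\]
with constants $k_i$. With $\tau_i=k_i-k_{i+1}$, we then have
\begin{equation}\label{diff}
F_{i+1}-F_i=c_i\ell_i^2-\tau_i,\qquad \tau_1+\tau_2+\tau_3+\tau_4=0 .
\end{equation}
\end{lemma}

\begin{proof}
The quadric $Q_i$ contains $e_{i-1}$ and $e_i$, so it is the graph of a polynomial $F_i$ with quadratic part $\kappa_i\ell_{i-1}\ell_i$. A plane $\ell_i=\mathrm{const}$ meets $Q_i$ in $e_i$ and in a line of direction $(\bv_i,\partial_{\bv_i}F_i)$, and it touches $Q_i$ at the point at infinity of this line. The same applies to $Q_{i+1}$. Hence, the two quadrics touch along $e_i$ if and only if $\partial_{\bv_i}F_i=\partial_{\bv_i}F_{i+1}$, that is, if $F_{i+1}-F_i$ is a polynomial in $\ell_i$. This forces $\kappa_id_i=\kappa_{i+1}d_{i+1}$, and we scale $z$ so that $\kappa_id_i=1$.

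By \eqref{ident}, the quadratic part of $F_{i+1}-F_i$ is $c_i\ell_i^2$. A translation of $\bX$ removes the linear terms for $i=1,2$. Those for $i=3,4$ then vanish too, because the four differences sum to zero and $\ell_3,\ell_4$ are independent. The common linear part of the $F_i$ is absorbed into $z$.
\end{proof}

The generators shared by $Q_i$ and $Q_{i+1}$ lie in the planes $c_i\ell_i^2=\tau_i$. Thus, $e_i$ is parabolic if and only if $\tau_i=0$.

\subsection{The tangency condition}

We parametrise the points $\bo_i=(\bX_i,z_i)$ of $Q_i$ off $e_{i-1}$ and $e_i$ by
\[
\bX_i=\epsilon_i(x_i\bv_i-y_i\bv_{i-1}),\qquad z_i=d_ix_iy_i+k_i .
\]
At such a point, $\ell_{i-1}=d_ix_i$, $\ell_i=d_iy_i$ and $dF_i=x_i\ell_i+y_i\ell_{i-1}$. The lines $x_i=\mathrm{const}$ and $y_i=\mathrm{const}$ are the generators of $Q_i$.

\begin{lemma}\label{tangency}
The points $\bo_i$ and $\bo_{i+1}$ satisfy the tangency condition if and only if
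\begin{equation}\label{tau}
b_iy_ix_{i+1}=\tau_i
\end{equation}
and at least one of the following holds:
\[
(\mathrm{R}_i)\quad y_{i+1}=x_i,\qquad\qquad (\mathrm{S}_i)\quad d_{i+1}x_{i+1}=d_iy_i .
\]
Given \eqref{tau}, condition $(\mathrm{S}_i)$ says that both points lie on one shared generator.
\end{lemma}

\begin{proof}
By \eqref{ident}, $\ell_{i-1}(\bX_{i+1})=d_iy_{i+1}-b_ix_{i+1}$. The height of $\bo_{i+1}$ above the tangent plane at $\bo_i$ is therefore
\[
(y_{i+1}-x_i)(d_{i+1}x_{i+1}-d_iy_i)+(b_iy_ix_{i+1}-\tau_i).
\]
In the same way, the height of $\bo_i$ above the tangent plane at $\bo_{i+1}$ is the difference of these two terms. Finally, \eqref{tau} reads $c_i\ell_i(\bX_i)\ell_i(\bX_{i+1})=\tau_i$, and $(\mathrm{S}_i)$ reads $\ell_i(\bX_i)=\ell_i(\bX_{i+1})$.
\end{proof}

A solution of the tangency condition satisfies $(\mathrm{R}_i)$ exactly when it is a limit of solutions which do not lie on a shared generator. Hence, $(\mathrm{R}_i)$ does not depend on the coordinates, nor on the end of $e_i$ at which they are introduced.

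\begin{definition}
Given an envelope $\Omega$, the edge $e_i$ is \emph{regular} if $(\mathrm{R}_i)$ holds, and a \emph{defect} otherwise. The defects and their end points form the \emph{defect graph} $\Gamma\subset\Z^2$. The envelope is \emph{regular} if $\Gamma$ is empty.
\end{definition}

The edge of $\Omega$ dual to a defect is a shared generator. For a regular edge,
\begin{equation}\label{direction}
\bX_{i+1}-\bX_i=\epsilon_i(y_i\bv_{i-1}-x_{i+1}\bv_{i+1}).
\end{equation}

If $e=e_i$ is not parabolic then \eqref{tau} and $(\mathrm{R}_i)$ define a bijection
\[
\Phi_e:Q_i\to Q_{i+1},\qquad (x_{i+1},y_{i+1})=\Bigl(\frac{\tau_i}{b_iy_i},\,x_i\Bigr),
\]
which acts by a projectivity on each family of generators. These projectivities are the maps $\mathcal{S}^k,\mathcal{T}^k$ of \cite[Section 4]{MS18}. Their composition around $\br$ is
\[
(x_1,y_1)\mapsto\Bigl(-\frac{\tau_4}{\tau_2}x_1,\,-\frac{\tau_3}{\tau_1}y_1\Bigr).
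\]

\begin{definition}
The vertex $\br$ is \emph{minimal} if $\tau_1+\tau_3=0$ or, equivalently, $\tau_2+\tau_4=0$. The net is \emph{projective minimal} if it has a set of lattice Lie quadrics for which all vertices are minimal.
\end{definition}

If $\tau_1\tau_3\neq0$ then minimality says that the composition around $\br$ is the identity on the corresponding family of generators. Otherwise, it says that $e_1$ and $e_3$ are both parabolic. In either case, this is the condition $\Delta_2T^1=0$ of \cite[Theorem 4.5, Definition 4.8]{MS18}, so that the two definitions agree.

\section{A local classification of envelopes}

For any envelope, \eqref{tau} gives
\begin{equation}\label{sums}
\tau_1+\tau_3=b_1(y_1x_2-y_3x_4),\qquad \tau_2+\tau_4=b_2(y_2x_3-y_4x_1).
\end{equation}
The first expression vanishes under $(\mathrm{R}_2),(\mathrm{R}_4)$ and the second under $(\mathrm{R}_1),(\mathrm{R}_3)$. This proves the following.

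\begin{lemma}\label{opposite}
A vertex at which two opposite edges are regular is minimal.
\end{lemma}

If $\Omega$ is homogeneous and some edge of it is not a shared generator then all edges of $\Sigma$ in one direction are regular. Thus, Lemma \ref{opposite} already contains the dichotomy of \cite{MS18}. In general, the situation is as follows.

\begin{theorem}\label{local}
Let $\Omega$ be any envelope of $\Sigma$. At each vertex $\br$, one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item There is no defect, and $\br$ is minimal.
\item The defects are two opposite edges. Both are parabolic, and $\br$ is minimal.
\item The defects are two adjacent edges (a \emph{corner}), and $\br$ is not minimal.
\item There are three defects (a \emph{junction}), and $\br$ is not minimal.
\item There are four defects (a \emph{crossing}).
\end{enumerate}
In particular, no vertex of $\Gamma$ has degree one.
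\end{theorem}

\begin{proof}
Minimality in (i) and (ii) is Lemma \ref{opposite}.

Suppose that $e_4$ is the only defect. Then $\br$ is minimal, and $y_3=x_2$ while $y_1\neq x_4$. By \eqref{sums}, $x_2=y_3=0$. By \eqref{direction}, $\bX_2-\bX_1$ and $\bX_4-\bX_3$ are multiples of $\bv_4$, and so is $\bX_1-\bX_4$ by $(\mathrm{S}_4)$. The four points $\bo_i$ therefore lie in a vertical plane, which is excluded.

Suppose that the defects are $e_1$ and $e_3$. Then $(\mathrm{S}_1),(\mathrm{R}_2),(\mathrm{S}_3),(\mathrm{R}_4)$ give $d_2x_2=d_1x_4$ and $d_3x_2=d_4x_4$. By \eqref{ident}, $x_2=x_4=0$, whence $\tau_1=\tau_3=0$.

Suppose that the defects are $e_1$ and $e_2$. Then \eqref{sums} reads
\[
\tau_1+\tau_3=b_1x_4(x_2-y_3),\qquad \tau_2+\tau_4=b_2x_3(y_2-x_1),
\]
and neither bracket vanishes. If $\br$ were minimal then $x_3=x_4=0$. Conditions $(\mathrm{R}_3),(\mathrm{R}_4),(\mathrm{S}_1),(\mathrm{S}_2)$ would give $y_4=y_1=x_2=y_2=0$. All $\tau_i$ would vanish, and we would have $\bo_2=\bo_4$, which is excluded.

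Suppose, finally, that $e_4$ is the only regular edge. Then $\tau_1+\tau_3=b_1x_4(x_2-y_3)$ with $x_2\neq y_3$. If $x_4=y_1$ were zero then $(\mathrm{S}_1)$ and $(\mathrm{S}_3)$ would give $x_2=y_3=0$. Hence, $\br$ is not minimal.
\end{proof}

\begin{remark}
All five cases occur on a $3\times3$ patch. Cases (i), (iii) and (v) appear in Section 5. For (ii) and (iv), take $\bv_1,\dots,\bv_4=(1,0),(0,1),(1,1),(1,-1)$ and let $(x_1,y_1;\dots;x_4,y_4)$ be
\[
(1,0;\,0,2;\,1,0;\,0,2)\quad\text{and}\quad(-1,1;\,-1,2;\,2,-2;\,1,-3)
\]
respectively. The $\tau_i$ defined by \eqref{tau} sum to zero, and the quadrilaterals of the points $\bo_i$ are skew.
\end{remark}

\section{A classification of discrete PMQ surfaces}

We now consider nets without parabolic edges. This is the discrete counterpart of the generic type of the classical theory. For the other constant types, there is no question about minimality: if all edges in one direction are parabolic then every vertex is minimal.

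For $m\in\Z$, the \emph{staircase} $S_m$ consists of all edges which join a vertex of height $n_1+n_2=m$ to a vertex of height $m+1$. For $K\subset\Z$, we write
\[
\Gamma_K=\bigcup_{m\in K}S_m .
\]
These staircases are disjoint if and only if $K$ contains no two consecutive integers.

\begin{theorem}\label{stairs}
Let $\Sigma$ have no parabolic edges and let $\Omega$ be a non-degenerate envelope. Then, up to the reflection $n_2\to-n_2$, the defect graph is $\Gamma_K$ for a set $K$ without two consecutive integers. The vertices at which $\Sigma$ is not minimal are exactly those of $\Gamma_K$.
\end{theorem}

\begin{proof}
Two opposite edges of a quadrilateral cannot both be defects. Otherwise, both dual edges would be the generator through $\bo$ which is transversal to them, and $\Omega$ would be degenerate.

By Theorem \ref{local}, every vertex of $\Gamma$ has defects in both lattice directions. Suppose that both edges of one direction at $\br$ are defects. There is a defect $[\br,\br']$ in the other direction, and at $\br'$ there is again a defect in the first direction. The latter is opposite, in some quadrilateral, to one of the first two defects, which is impossible.

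Hence, all vertices of $\Gamma$ are corners. Since no three consecutive defects bound a quadrilateral, each component of $\Gamma$ is an infinite staircase along one of the two diagonals. Staircases along different diagonals meet, so all components are parallel. The last assertion follows from Theorem \ref{local}.
\end{proof}

Every staircase meets every coordinate polygon. Moreover, a graph which has only crossings is empty or the entire lattice. This gives two situations in which homogeneity holds automatically.

\begin{corollary}\label{auto}
Let $\Sigma$ have no parabolic edges.
\begin{enumerate}[label=(\roman*)]
\item If $\Sigma$ has a non-degenerate envelope and is minimal along one coordinate polygon then the envelope is regular and $\Sigma$ is projective minimal.
\item If all vertices are minimal then every envelope is regular or consists entirely of shared generators.
\end{enumerate}
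\end{corollary}

The two-parameter family of envelopes of a projective minimal surface is known from \cite{MS18}. We shall need the fact that its generic member is non-degenerate. If all four edges at $\br$ are regular and $\bw_i=x_i\bv_i$ then $\bX_i=\epsilon_i(\bw_i-\bw_{i-1})$. Thus, the $\bX_i$ form a parallelogram with sides
\begin{equation}\label{sides}
\bX_2-\bX_1=\bw_4-\bw_2,\qquad \bX_4-\bX_1=\bw_3-\bw_1 .
\end{equation}

\begin{lemma}\label{family}
Let all vertices of $\Sigma$ be minimal and no edge parabolic. Outside a countable union of algebraic curves, every point of a given quadric $Q$ is a vertex of a unique regular envelope, and this envelope is non-degenerate.
\end{lemma}

\begin{proof}
The maps $\Phi_e$ close up around each vertex, so they propagate a point of $Q$ consistently over the lattice. It suffices to show that none of the countably many algebraic degeneracy conditions holds identically. This is clear for the condition that a vertex lies on an edge.

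Since $z_i=\epsilon_i[\bw_{i-1},\bw_i]+k_i$ and $\tau_1+\tau_3=0$, we have
\[
\textstyle\sum_i\epsilon_iz_i=[\bw_1-\bw_3,\bw_2-\bw_4].
\]
By \eqref{sides}, the quadrilateral of the $\bo_i$ is skew if this bracket is non-zero. The products $x_1x_3$ and $x_2x_4$ are constant by \eqref{tau}. The bracket is therefore a Laurent polynomial in the free parameters $x_1,x_2$, and it contains the term $[\bv_1,\bv_2]x_1x_2$.

Finally, let $e$ and $\bar e$ be opposite edges of a quadrilateral and let $\bo$ be a generic point of $e$. The map $\Phi_e$ acts on $e$ by a non-trivial involution, so $\bo$ and $\Phi_e(\bo)$ span $e$. On the other hand, in coordinates with $\bar e=e_i$, the line $e$ projects to a line parallel to $\bv_{i-1}$. Hence, $\Phi_{\bar e}(\bo)\notin e$ by \eqref{direction} and $x_{i+1}\neq0$. Thus, $\Phi_{\bar e}(\bo)$, $\bo$ and $\Phi_e(\bo)$ are not identically collinear.
\end{proof}

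\section{Hybrid PMQ surfaces}

The purpose of this section is to prove the converse of Theorem \ref{stairs}.

\begin{theorem}\label{exist}
For every $K\subset\Z$, there is a non-degenerate net $\Sigma$, with a set of lattice Lie quadrics without parabolic edges, which has an envelope $\Omega$ with defect graph $\Gamma_K$. Moreover, the following may be achieved.
\begin{enumerate}[label=(\roman*)]
\item If $K$ contains no two consecutive integers then $\Omega$ is non-degenerate.
\item If $K\neq\emptyset,\Z$ then $\Sigma$ is neither projective minimal nor a Q surface, for any choice of lattice Lie quadrics.
\end{enumerate}
\end{theorem}

At a vertex of $\Gamma$, the relation $\sum\tau_i=0$ is an additional condition on the envelope, so that the problem is overdetermined. We overcome this by working with nets which are mirror symmetric about every diagonal $n_1-n_2=\mathrm{const}$.

\subsection{Dominoes}

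A \emph{cell} is a skew quadrilateral together with a point which lies in none of the four planes spanned by its vertices. These five points form a projective frame, and exactly one quadric passes through the edges and the point. A \emph{domino} is a pair of cells with a common edge $e$ such that the quadrics touch along $e$, the edge $e$ is not parabolic, the three edges at either end of $e$ are distinct lines, and the two points satisfy the tangency condition. One cell and one end of $e$ are marked.

We send the marked end and its tangent plane to infinity. As in Section 2, the quadrics become graphs whose difference is a quadratic polynomial in one linear function. Affine coordinates $(\xi,\eta,z)$ are now fixed uniquely in three steps.
\begin{itemize}
\item The difference is an even function of $\eta$, and $\eta=1$ at the point of the marked cell. This is possible by \eqref{tau}, as $e$ is not parabolic. The two edges through the other end of $e$ then lie in a plane $\eta=h$ with $h\neq1$.
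\item The function $\xi$ is constant on those generators of the marked quadric which belong to the family of $e$. It equals $1$ at the point of the marked cell and $h$ on the edge opposite to $e$.
\item The marked quadric is $z=\xi\eta$.
\end{itemize}
The second quadric is then of the form
\[
z=\eta\lambda-\beta V,\qquad \lambda=\xi+\beta\eta .
\]
Its edge opposite to $e$ is given by $\lambda=g$. By Lemma \ref{tangency}, whose proof involves only two quadrics, its point is $(\eta,\lambda)=(V,U)$, where
\begin{equation}\label{lower}
U=1\quad\text{(case R)}\qquad\text{or}\qquad V=1\quad\text{(case S)}.
\end{equation}
Conversely, parameters satisfying \eqref{lower} define a domino if $\beta V\neq0$, $h\neq1$, $h\neq V$, $h^2\neq V$ and $g\neq U$.

Thus, the projective classes of dominoes in the two cases form Zariski open subsets $\cD_R$ and $\cD_S$ of $\R^4$. Changing both marks defines an involution $\iota$ of each of these sets. It is birational, because the normal form is reached by rational operations.

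\subsection{Symmetric stars}

Let $\gamma=1-\beta^2$ and $\lambda^*=\eta+\beta\xi$. We complete the domino to four quadrics about a vertex, namely the graphs of
\[
F_1=\xi\eta,\quad F_2=\eta\lambda-\beta V,\quad
F_3=\frac{\lambda\lambda^*}{\gamma}-\beta V-\beta UW,\quad F_4=\xi\lambda^*-\beta V .
\]
The finite edges of the four quadrilaterals lie in the planes $\xi=h$, $\eta=h$, $\lambda=g$ and $\lambda^*=g$. The points $\bo_1$ and $\bo_2$ are those of the domino, $\bo_3$ is given by $\lambda=\lambda^*=\gamma W$, and $\bo_4$ is the image of $\bo_2$ under $\xi\leftrightarrow\eta$. This reflection is a symmetry of the whole configuration.

Since $F_3-F_2=\beta\lambda^2/\gamma-\beta UW$, the quadrics $Q_2$ and $Q_3$ touch along their common edge. By Lemma \ref{tangency}, $\bo_2$ and $\bo_3$ satisfy the tangency condition if
\begin{equation}\label{upper}
W=V\quad\text{(case R)}\qquad\text{or}\qquad \gamma W=U\quad\text{(case S)}.
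\end{equation}
The remaining two edges are covered by symmetry. We call the cells $(1,2)$ the \emph{lower} domino and the cells $(3,2)$ the \emph{upper} domino. In each, the first cell and the central vertex are marked. The choices $i$ in \eqref{lower} and $j$ in \eqref{upper} give four families $\cV_{ij}$ of \emph{symmetric stars}, each rationally parametrised by its lower domino.

\begin{lemma}\label{flip}
In $\cV_{ij}$, the upper domino depends on the lower one through a birational map from $\cD_i$ to $\cD_j$. For a generic star, the quadrilateral of the points $\bo_1,\dots,\bo_4$ is skew.
\end{lemma}

\begin{proof}
In the coordinates
\[
\xi'=\frac{\lambda^*}{\gamma W},\qquad \eta'=\frac{\lambda}{\gamma W},\qquad z'=\frac{z+\beta V+\beta UW}{\gamma W^2},
\]
the star has the same form with the cells $1$ and $3$ interchanged. Its new parameters are
\[
(\beta',U',V',W',g',h')=\Bigl(-\beta,\ \frac VW,\ \frac{U}{\gamma W},\ \frac1{\gamma W},\ \frac hW,\ \frac g{\gamma W}\Bigr).
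\]
This map is an involution which interchanges \eqref{lower} and \eqref{upper} case by case. It therefore maps $\cV_{ij}$ birationally onto $\cV_{ji}$, which proves the first assertion.

For the second, it suffices to find in each family one set of parameters for which the four points are not coplanar. In $\cV_{RR}$ and $\cV_{SS}$, put $\beta=0$. The points then lie on $z=\xi\eta$ above the corners of a square. In $\cV_{SR}$, put
\begin{equation}\label{numbers}
\beta=2,\quad U=-12,\quad V=W=1,\quad g=0,\quad h=5 .
\end{equation}
The points are $(1,1,1)$, $(-14,1,-14)$, $(-1,-1,19)$ and $(1,-14,-14)$, and they are not coplanar. The family $\cV_{RS}$ consists of the same stars as $\cV_{SR}$, relabelled.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

\emph{Construction.} Let $j(m)=S$ for $m\in K$ and $j(m)=R$ otherwise. We define domino classes $\delta_m\in\cD_{j(m)}$ by the following rule. The star of $\cV_{j(m-1)j(m)}$ with lower domino $\delta_{m-1}$ has upper domino $\iota(\delta_m)$. By Lemma \ref{flip}, this recursion is birational in both directions. Hence, if any one of the $\delta_m$ is chosen outside a countable union of algebraic hypersurfaces then the entire sequence exists and all its stars are generic. In particular, $(\mathrm{R})$ fails for the dominoes in $\cD_S$. The admissible choices are dense in $\R^4$.

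We assign $\delta_m$ to every edge of $S_m$, marking the higher end and the lower of the two adjacent quadrilaterals. Since a cell is a projective frame, the class of a domino determines either of its cells from the other. We may thus start with one cell and continue across edges. The four dominoes about any vertex are those of a symmetric star, so a circuit about the vertex leads back to the initial cell. We obtain a non-degenerate net $\Sigma$, a set of lattice Lie quadrics without parabolic edges, and an envelope with defect graph $\Gamma_K$.

\medskip\noindent
\emph{The mirror of a cell.} Every cell is the cell $2$ of some star. Put
\[
s=\frac{\eta-h}{V-h},\qquad t=\frac{\lambda-g}{U-g}.
\]
Let $\zeta$ be the affine function on $\R^3$ which restricts to $st$ on $Q_2$. The quadrics through the edges of the cell are $\zeta=\mu st$, and $\bo_2$ is $(s,t,\zeta)=(1,1,1)$. The projective map
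\[
(s,t,\zeta)\mapsto(s/\zeta,\,t/\zeta,\,1/\zeta)
\]
fixes $\bo_2$ and the lowest and highest vertices of the cell, and it interchanges the other two vertices. It preserves each quadric $\zeta=\mu st$ and acts on it by
\begin{equation}\label{mirror}
(s,t)\mapsto\Bigl(\frac1{\mu t},\frac1{\mu s}\Bigr).
\end{equation}
The two upper edges of the cell carry the same domino class, as do the two lower edges. Hence, the mirror permutes the neighbouring cells. In particular, it takes the neighbour across $e_2$ to the neighbour across the edge opposite to $e_1$.

\medskip\noindent
\emph{Proof of (i).} By the above, $\Omega$ is degenerate at $\bo_2$ exactly when the line $[\bo_2,\bo_1]$ is the mirror image of $[\bo_2,\bo_3]$. In the coordinates $(\eta,\lambda)$, these lines have directions
\[
(1-V,\ 1+\beta-U)\quad\text{and}\quad((1-\beta)W-V,\ \gamma W-U).
\]
For $\mu=1$, the differential of \eqref{mirror} at $\bo_2$ is $(ds,dt)\mapsto(-dt,-ds)$. The condition is therefore
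\[
(1+\beta-U)(\gamma W-U)(V-h)^2=(1-V)\bigl((1-\beta)W-V\bigr)(U-g)^2 .
\]
In $\cV_{RR}$ and $\cV_{SR}$, the left-hand side depends on $h$ and the right-hand side does not. The condition thus fails for generic stars in these families, and hence in $\cV_{RS}$. The family $\cV_{SS}$ is not used if $K$ contains no two consecutive integers.

\medskip\noindent
\emph{Proof of (ii).} After reversing both lattice directions if necessary, we may assume that some star belongs to $\cV_{SR}$. We choose it close to \eqref{numbers}. For $\mu\in\R\setminus\{0\}$, put
\begin{align*}
F_1^\mu&=F_1+(\mu-1)(\xi-h)(\eta-h),\\
F_2^\mu&=F_2+(\mu-1)(\eta-h)(\lambda-g),\\
F_3^\mu&=F_3+(\mu-1)(\lambda-g)(\lambda^*-g)/\gamma ,
\end{align*}
and define $F_4^\mu$ by symmetry. These graphs pass through the edges of the four quadrilaterals. Moreover, $F_2^\mu-F_1^\mu$ depends only on $\eta$, and $F_3^\mu-F_2^\mu$ depends only on $\lambda$. Hence, every set of lattice Lie quadrics of $\Sigma$ is of this form at the given vertex. For the values \eqref{numbers},
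\begin{align*}
F_2^\mu-F_1^\mu&=4\,\bigl[8\mu s^2-5(3\mu+1)s+12\bigr],\\
F_3^\mu-F_2^\mu&=-12\,\bigl[8\mu t^2+5(\mu-1)t-2\bigr].
\end{align*}

By \eqref{diff} and symmetry, the vertex is minimal if and only if these two polynomials have the same critical value. The critical values are $48-25(3\mu+1)^2/(8\mu)$ and $24+75(\mu-1)^2/(8\mu)$, so the condition is
\begin{equation}\label{noPM}
75\mu^2-48\mu+25=0 .
\end{equation}

If $\Sigma$ were a Q surface for these quadrics then one generator of $Q_2^\mu$ would be shared with its neighbours across both $e_1$ and the opposite edge. By \eqref{mirror}, the two polynomials would have roots related by $\mu st=1$. That is,
\[
8\mu s^2-5(3\mu+1)s+12\qquad\text{and}\qquad 2\mu s^2-5(\mu-1)s-8
\]
would have a common root. Their resultant is
\begin{equation}\label{noQ}
8\mu\,(225\mu^2-182\mu+125).
\end{equation}

The quadratics in \eqref{noPM} and \eqref{noQ} have negative discriminants. For nearby stars, both differences still have the form $a\mu u^2+(b\mu+b')u+c$ in their variable $u$. The two conditions thus remain quadratic in $\mu$, with coefficients which vary continuously. They therefore have no real solution $\mu\neq0$, and the proof is complete. \qed

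\begin{remark}
For $K=\{m\geq0\}$, the net is a Q surface on one half-plane and projective minimal on the other. For $K=2\Z$, the envelope is non-degenerate, although no vertex of the net is minimal. By Theorems \ref{stairs} and \ref{exist}, the defect graphs of non-degenerate envelopes of nets without parabolic edges are exactly the unions of disjoint parallel staircases.
\end{remark}

\section{Discrete Demoulin transforms}

\subsection{Reciprocity}

The definition of an envelope treats $\Sigma$ and $\Omega$ quite differently. It turns out that this asymmetry disappears exactly when there are no defects. Parabolic edges are permitted in the next theorem. On a net all of whose vertices are minimal, a coordinate polygon with one parabolic edge has only parabolic edges, and we call it parabolic.

\begin{theorem}\label{reciprocal}
Let $\Omega$ be an envelope of $\Sigma$.
\begin{enumerate}[label=(\roman*)]
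\item $\Omega$ is regular if and only if it has a set of lattice Lie quadrics $\{\tilde Q\}$ of which $\Sigma$ is an envelope. This set is then unique.
\item If $\Omega$ is regular and non-degenerate then it is projective minimal with respect to $\{\tilde Q\}$, and $\Sigma$ is a regular envelope of $\Omega$.
\item In the situation of (ii), there is a bijection between the parabolic polygons of $\Sigma$ and those of $\Omega$ which moves each polygon by half a lattice step. In particular, $\Omega$ has no parabolic edges if and only if $\Sigma$ has none.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A non-singular quadric which touches the plane of the star at $\br$ is, in our coordinates, a paraboloid with vertical axis. Such a paraboloid passes through the edges of the skew quadrilateral of the $\bo_i$ if and only if the $\bX_i$ form a parallelogram. It is then unique, being given by bilinear interpolation. Now,
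\[
\textstyle\sum_i\epsilon_i\bX_i=\sum_i(x_i-y_{i+1})\bv_i .
\]
This vanishes if all four edges are regular. Conversely, suppose that it vanishes and that there is a defect. Since the $\bv_i$ are pairwise independent, there are at least three defects, among them two opposite ones, $e_i$ and $e_{i+2}$. The corresponding sides of the parallelogram are non-zero multiples of $\bv_i$ and $\bv_{i+2}$, which is impossible. Hence, the required quadrics $\tilde Q$ exist at all vertices exactly when $\Omega$ is regular.

It remains to show that neighbouring quadrics $\tilde Q$ touch. Let $[\br,\br']$ and $[\bo,\bo']$ be dual edges. We use homogeneous coordinates, and we let $\pi,\pi',\sigma,\sigma'$ be linear forms defining the tangent planes at $\br,\br',\bo,\bo'$. No form of one pair vanishes at a point of the other pair, because $\bo$ and $\bo'$ avoid the edges of their quadrilaterals.

Scale the bilinear form of the quadric $Q\ni\bo$ so that $Q(\bo,\cdot)=\sigma$. By symmetry of the form,
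\[
Q(\br,\cdot)=\frac{\sigma(\br)}{\pi(\bo)}\,\pi,\qquad Q(\br',\cdot)=\frac{\sigma(\br')}{\pi'(\bo)}\,\pi' .
\]
The ratio of these two coefficients determines the tangent planes of $Q$ along $[\br,\br']$. Thus, $Q$ and $Q'$ touch along this edge if and only if
\[
\pi(\bo)\,\sigma(\br')\,\pi'(\bo')\,\sigma'(\br)=\pi(\bo')\,\sigma'(\br')\,\pi'(\bo)\,\sigma(\br).
\]
Interchanging $(\br,\br',\pi,\pi')$ with $(\bo,\bo',\sigma,\sigma')$ merely swaps the two sides. The same equation therefore says that $\tilde Q\ni\br$ and $\tilde Q'\ni\br'$ touch along $[\bo,\bo']$. Finally, $\br$ lies on no edge of its quadrilateral of $\Omega$, since the forms $\sigma$ do not vanish at $\br$.

(ii) We apply (i) with the two nets interchanged. The envelope $\Sigma$ of $\{\tilde Q\}$ has the set $\{Q\}$, of which $\Omega$ is an envelope. It is therefore regular, and all vertices of $\Omega$ are minimal by Lemma \ref{opposite}.

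(iii) Let $P$ and $\tilde P$ be coordinate polygons of $\Sigma$ and $\Omega$ which run in the same direction, half a step apart. Choose $\br\in P$ and $\bo\in\tilde P$ such that $\br$ is a vertex of the quadrilateral of $\bo$. We call $P$ and $\tilde P$ \emph{linked} if the edge of $\Sigma$ leaving $\br$ towards $\tilde P$ meets the edge of $\Omega$ leaving $\bo$ towards $P$.

Let $P$ contain $e_1$ and $e_3$. By \eqref{sides}, both $[\bo_1,\bo_2]$ and $[\bo_4,\bo_3]$ project to lines with direction $x_4\bv_4-x_2\bv_2\neq0$. Hence, both meet $e_4$ if $x_2=0$, and neither does otherwise. The same holds for $e_2$ and $x_4$. Thus, for given $\br$, the definition does not depend on the choice of $\bo$. By (ii), the two nets may be interchanged in this argument, so it does not depend on $\br$ either.

Since $\tau_1=b_1x_2x_4$, the polygon $P$ is linked to exactly one neighbour if it is parabolic, and to none otherwise. The same is true of the polygons of $\Omega$, so linking is the required bijection.
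\end{proof}

By (iii), if all polygons of $\Sigma$ in one direction are parabolic then so are those of $\Omega$, with at most one exception. Indeed, two exceptions would enclose more polygons of $\Sigma$ than of $\Omega$. In this sense, the Godeaux-Rozet and Demoulin types of \cite{MS18} are preserved.

We can now characterise minimality in terms of envelopes without any appeal to homogeneity.

\begin{theorem}\label{char}
For a net $\Sigma$ with a set of lattice Lie quadrics without parabolic edges, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item All vertices are minimal.
\item $\Sigma$ has a regular envelope.
\item $\Sigma$ has a non-degenerate envelope of which it is, in turn, an envelope.
\item On some quadric $Q$, the vertices of the envelopes of $\Sigma$ are not confined to finitely many generators.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{family} and Theorem \ref{reciprocal}, (i) implies (iii) and (iv). By Theorem \ref{reciprocal}, (iii) implies (ii), and by Lemma \ref{opposite}, (ii) implies (i).

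Suppose that a vertex $\br$ is not minimal. Fix a finite path in the dual lattice which starts at $Q$ and crosses all four edges at $\br$. Every envelope has a first defect on this path. Up to that edge, its vertices are related by the maps $\Phi_e$, and the vertex reached there lies on a shared generator. Since the $\Phi_e$ take generators to generators, the vertex on $Q$ lies on one of finitely many generators. Thus, (iv) implies (i).
\end{proof}

\subsection{A permutability theorem}

By Lemma \ref{family} and Theorem \ref{reciprocal}, a projective minimal surface without parabolic edges has a two-parameter family of envelopes of the same kind. We call its non-degenerate envelopes \emph{Demoulin transforms}. They are regular by Corollary \ref{auto}. The transformation may therefore be iterated, and it may be inverted. In the smooth theory, the iterated transforms close up to form a lattice \cite{MS17}. The following is a discrete counterpart.

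\begin{theorem}
Let all vertices of $\Sigma$ be minimal and no edge parabolic. Let $\Omega$ and $\Omega'$ be Demoulin transforms whose vertices on one quadric lie on a common generator. Then $\Omega$ and $\Omega'$ have a one-parameter family of common Demoulin transforms, which contains $\Sigma$.
\end{theorem}

\begin{proof}
Since the $\Phi_e$ preserve each family of generators, the vertices of $\Omega$ and $\Omega'$ lie on a common generator of every quadric, always of the same family. At a vertex $\br$, we may label the edges so that $\bw_2$ and $\bw_4$ are the same for both envelopes. By \eqref{sides}, the quadrics $\tilde Q$ of $\Omega$ and $\tilde Q'$ of $\Omega'$ at $\br$ both contain the line $L$ at infinity of the vertical planes parallel to $\bu=\bw_4-\bw_2$.

Let $\tilde Q$ be the graph of $\tilde F$. It touches $Q_i$ at $\bo_i$, so $d\tilde F=[\bw_i+\bw_{i-1},\cdot\,]$ at $\bX_i$. The function $\partial_{\bu}\tilde F$ is affine and constant in the direction $\bu$. Its values at $\bX_1=\bw_1-\bw_4$ and $\bX_4=\bw_3-\bw_4$ show that
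\[
\partial_{\bu}\tilde F=[\bX+2\bw_4,\bu].
\]
This is the same for $\Omega$ and $\Omega'$. As in the proof of Lemma \ref{normal}, $\tilde Q$ and $\tilde Q'$ therefore touch along $L$.

The lines $L$ are the generators of one family through the vertices of the regular envelope $\Sigma$ of $\Omega$. They are thus permuted by the maps $\Phi_e$ of $\Omega$. Any point of one line $L$ propagates to a lattice with vertices on the lines $L$, whose stars touch the quadrics of both $\Omega$ and $\Omega'$. The remaining requirements on a non-degenerate envelope are countably many algebraic inequalities in the initial point. They hold for $\Sigma$, and hence for all but countably many initial points.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bol} G.~Bol, \emph{Projektive Differentialgeometrie, 2.\ Teil}, Vandenhoeck \& Ruprecht, G\"ottingen, 1954.

\bibitem{Mayer} O.~Mayer, Contribution \`a l'\'etude des surfaces minima projectives, \emph{Bull.\ Sci.\ Math.} 56 (1932).

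\bibitem{Sasaki} T.~Sasaki, Line congruence and transformation of projective surfaces, \emph{Kyushu J.\ Math.} 60 (2006) 101--243.

\bibitem{BS} A.I.~Bobenko and Yu.B.~Suris, \emph{Discrete Differential Geometry: Integrable Structure}, Graduate Studies in Mathematics 98, AMS, 2008.

\bibitem{HR} E.~Huhnen-Venedey and T.~R\"orig, Discretization of asymptotic line parametrizations using hyperboloid surface patches, \emph{Geom.\ Dedicata} 168 (2014) 265--289.

\bibitem{MS17} A.~McCarthy and W.K.~Schief, On the combinatorics of Demoulin transforms and (discrete) projective minimal surfaces, \emph{Discrete Comput.\ Geom.} 57 (2017) 215--230.

\bibitem{MS18} A.~McCarthy and W.K.~Schief, Discrete projective minimal surfaces, \emph{Adv.\ Math.} 336 (2018) 1--37. Numbering refers to arXiv:1801.08428.

\bibitem{SS} W.K.~Schief and A.~Szereszewski, Surface theory in discrete projective differential geometry. I.\ A canonical frame and an integrable discrete Demoulin system, \emph{Proc.\ R.\ Soc.\ A} 474 (2018), arXiv:1801.08339.

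\end{thebibliography}

\end{document}
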